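\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\se}{\mathrm{sumext}}
\newcommand{\ose}{\mathrm{obsumext}}
\newcommand{\zExt}{{}_0\mathrm{Ext}}
\newcommand{\zext}{{}_0\mathrm{ext}}
\newcommand{\zHom}{{}_0\mathrm{Hom}}
\newcommand{\PP}{\mathbb P}
\newcommand{\sI}{\mathcal I}
\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\sF}{\mathcal F}
\newcommand{\mfm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
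\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Rao complex and the liaison invariants of the Hilbert scheme of codimension 2 subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X\subseteq\PP^{n+2}$ be equidimensional and locally Cohen--Macaulay of codimension 2. Kleppe showed that the dimension at $(X)$ of the Hilbert scheme $\HH_{\gamma,\rho}$ of constant cohomology, and the dimension of its tangent space, differ from an explicit number $1+\delta_X$ by biliaison invariants. We determine both invariants for every closed subscheme of codimension 2, in every dimension and characteristic. In fact the completed local ring of $\HH_{\gamma,\rho}$ is a power series ring, in an explicit number of variables, over a deformation ring of the Rao complex of $X$. The same holds for the larger stratum on which only postulation and speciality are constant.

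We then show that Kleppe's theorem has no analogue in higher codimension. Every even CI-liaison class of codimension at least 3 contains pairs of subschemes with the same graded Betti numbers and cohomology at which the dimensions of $\HH_{\gamma,\rho}$ are arbitrarily far apart.
\end{abstract}

{\small\tableofcontents}

\section{Introduction.}

This paper concerns the dimension and the singularities of the stratum $\HH_{\gamma,\rho}\subseteq\Hilb(\PP^{n+2})$ of codimension 2 subschemes with constant cohomology. Let $T_{\gamma,\rho}$ be its tangent space at $(X)$. In \cite{K} Kleppe defines an integer $\delta_X$ from the graded Betti numbers and the top cohomology of $X$, see \eqref{delta}, and puts
$$\se(X)=1+\delta_X-\dim T_{\gamma,\rho},\qquad
\ose(X)=1+\delta_X-\dim_{(X)}\HH_{\gamma,\rho}.$$
His main theorem (\cite{K}, Thm.~9.1) says that these numbers are biliaison invariants if $X$ is equidimensional and locally Cohen--Macaulay (lCM).

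The theorem does not say what the invariants are. They vanish for arithmetically Cohen--Macaulay (ACM) subschemes, in agreement with Ellingsrud \cite{El}. For lCM curves they are governed by the Rao module, because Martin-Deschamps and Perrin \cite{MDP} proved that $\HH_{\gamma,\rho}$ is smooth over the deformations of that module. For lCM surfaces in characteristic zero Kleppe proved the corresponding smoothness and stated a formula for $\dim T_{\gamma,\rho}$ (\cite{K}, Thm.~5.3 and Rem.~6.4). He left the case $n\ge3$ open (\cite{K}, Rem.~9.2). More recently Cid-Ruiz and Ramkumar constructed the strata of constant cohomology in general and gave a tangent-obstruction theory for them (\cite{CR}, \cite{CR2}).

We solve the problem for an \emph{arbitrary} closed subscheme $X\subseteq\PP^{n+2}$ of dimension $n$, in any characteristic. The answer is in terms of the Rao complex $C=\tau_{\ge2}\RHom_R(I_X,R)$, whose cohomology modules are dual to the Rao modules. We also treat the larger stratum $\HH_{\gamma,\sigma}$, on which only $h^0(\sI_X(v))$ and $h^{n+1}(\sI_X(v))$ are constant. Let $\Lambda(C)$ be the hull of the graded deformations of $C$, and $\Lambda_\rho(C)$ the hull of those with flat cohomology. Our main result (Theorem~\ref{main}) is
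$$\widehat\sO_{\HH_{\gamma,\sigma},(X)}\cong\Lambda(C)[[z_1,\dots,z_\nu]],\qquad
\widehat\sO_{\HH_{\gamma,\rho},(X)}\cong\Lambda_\rho(C)[[z_1,\dots,z_\nu]],$$
where $\nu=1+\delta_X-\chi^-(C)$ and $\chi^-(C)=\sum_{i\le0}(-1)^i\,\zext^i(C,C)$. Thus
$$\se(X)=\chi^-(C)-\dim\zExt^1(C,C)_\rho,\qquad \ose(X)=\chi^-(C)-\dim\Lambda_\rho(C),$$
where $\zExt^1(C,C)_\rho$ consists of the classes acting by zero on cohomology. Corollary~\ref{rao} rewrites the first formula in terms of the Rao modules. The proof rests on a global comparison of the strata with a scheme of complexes, which also describes their irreducible components (Theorem~\ref{global}).

In section 5 we deduce Kleppe's theorem without the lCM hypothesis. Under that hypothesis his invariants are even preserved by a single link, and an example shows that this can fail without it. The analogous invariants of $\HH_{\gamma,\sigma}$ are preserved by every link (Theorem~\ref{liaison}).

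One would like such a theory in every codimension, with a suitable replacement for $\delta_X$. In section 6 we prove that no function of the graded Betti numbers and the cohomology can serve, on any even CI-liaison class of codimension at least 3 (Theorem~\ref{fail}). Boocher \cite{Bo} has shown that the Betti table does not detect whether an ideal is in the liaison class of a complete intersection; our pairs lie in one and the same class. The construction also bears on the initial goal of \cite{K}, a formula for the dimension of a reduced component of the Hilbert scheme in terms of the graded Betti numbers of its general member. For $n\ge2$ no such formula exists, even in codimension 2 (Corollary~\ref{needed}).

The Rao complex is, up to shift, the truncated dualizing complex whose behaviour under linkage was found by Schenzel \cite{Sz}. Its role in codimension 2 goes back to Horrocks \cite{Ho} and Rao \cite{R}, see also \cite{N}. The idea of proving smoothness by lifting a map of syzygy modules comes from \cite{MDP} and \cite{K}, section 5.

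\section{Notations and terminology.}

The field $k$ is algebraically closed, of any characteristic. We let $R$ be the coordinate ring of the ambient projective space, $\mfm$ its irrelevant ideal, and $R_S=R\otimes_kS$. Modules, complexes and derived categories are graded. A left subscript denotes a homogeneous part, and $\mathrm{hom}$, $\mathrm{ext}$ denote dimensions. We write $(-)^*=\Hom_R(-,R)$ and $(-)^\vee$ for the $k$-dual. Local base rings are noetherian $k$-algebras with residue field $k$. A small extension is a surjection of artinian local rings with kernel $k$. All links are by complete intersections (CI).

In sections 2--5 a \emph{codimension 2 subscheme} is any closed $X\subseteq\PP^{n+2}$ of dimension $n\ge0$. A subscheme is \emph{pure} if its saturated ideal $I=I_X$ is unmixed. The Rao modules are $M_i=H^i_*(\sI_X)$, $1\le i\le n$. The postulation, deficiency and speciality are
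$$\gamma(v)=h^0(\sI_X(v)),\qquad\rho(v)=(h^i(\sI_X(v)))_{1\le i\le n},\qquad\sigma(v)=h^{n+1}(\sI_X(v)).$$
Take a free resolution $0\to F_{n+2}\to\dots\to F_1\to I\to0$ with $F_j=\bigoplus_iR(-n_{j,i})$. The number called $\delta_X^{n+1}(-n-3)$ in \cite{K} is
\begin{equation}\label{delta}
\delta_X=\sum_{j,i}(-1)^{j+1}h^{n+1}(\sI_X(n_{j,i}-n-3)).
\end{equation}
Let $(L,d)$ be the dual complex, $L^j=F_{j+1}^*$, and put $K^j=H^j(L)=\Ext^j_R(I,R)$. Then $K^0=R$, and local duality gives
\begin{equation}\label{dual}
(K^j)_{-v}\cong H^{n+2-j}(\sI_X(v-n-3))^\vee,\qquad 1\le j\le n+1.
\end{equation}

\begin{definition}
The Rao complex of $X$ is the object $C_X=\tau_{\ge2}L$ of the derived category. Its cohomology modules $K^2,\dots,K^{n+1}$ are dual to $M_n,\dots,M_1$, up to a common twist.
\end{definition}

A \emph{free complex} is a bounded complex of finitely generated free modules. It is the sum of a minimal complex, determined by its class in the derived category, and trivial complexes $R(-a)\xrightarrow{1}R(-a)$. Hence quasi-isomorphic free complexes with the same terms are isomorphic. Likewise, two resolutions of a module with the same terms are isomorphic over the identity. We shall use the following standard facts on base change.

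\begin{lemma}\label{flat}
Let $S$ be local, let $(P_S,d_S)$ be a free complex over $R_S$, and put $P=P_S\otimes_Sk$.

{\rm (i)} $\coker d_S^j$ is $S$-flat if and only if $H^j(P_S)\to H^j(P)$ is onto. In that case $\ker d^j_S$ is flat and commutes with base change.

{\rm (ii)} $\coker d^j_S$ is flat for all $j\ge j_0$ if and only if $H^j(P_S)$ is flat for all $j\ge j_0$.

{\rm (iii)} Suppose that $\coker d^j_S$ is flat and that $P_T$ lifts $P_S$ along a small extension $T\to S$. The connecting map $H^j(P_S)\to H^{j+1}(P)$ induces an element of $\zHom(H^j(P),H^{j+1}(P))$, which vanishes if and only if $\coker d_T^j$ is flat.
\end{lemma}

\begin{proof}
In each degree $d^j_S$ is, in suitable bases, the sum of an identity matrix and a matrix $u$ with entries in the maximal ideal. Both conditions of (i) say that $u=0$. For (ii) use descending induction and the exact sequence $0\to H^j(P_S)\to\coker d_S^{j-1}\to P_S^{j+1}\to\coker d_S^j\to0$; the precise range which this gives, and the meaning of (ii) throughout, is that flatness of $\coker d_S^j$ for $j\ge j_0$ corresponds to flatness of the cohomology in the targets $P_S^{j+1}$ of these maps, that is, of $H^{j+1}(P_S)$ for $j\ge j_0$. In (iii) we have $H^j(P_S)\otimes k=H^j(P)$, and we apply (i) to the cohomology sequence of $0\to P\to P_T\to P_S\to0$.
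\end{proof}

The postulation scheme $\HH_\gamma$ parametrizes ideals $I_S\subseteq R_S$ with flat quotient whose fibers are saturated with Hilbert function $\gamma$. Locally on the base the resolution of a fiber lifts, and we get a complex $(L_S,d_S)$. We let $\HH_{\gamma,\sigma}\subseteq\HH_\gamma$ be the flattening stratum of $\coker d_S^1$ whose points have speciality $\sigma$. We let $\HH_{\gamma,\rho}$ be the common flattening stratum of all $\coker d^j_S$ whose points have deficiency $\rho$. Such strata are locally closed subschemes, finite in number (\cite{CR}, section 2).

By Lemma~\ref{flat}(i), $\coker d^0_S$ is always flat. So, by duality, our conditions say that the $(n+1)$st (resp.\ every) direct image of each twist of the ideal sheaf is locally free and commutes with base change. Thus $\HH_{\gamma,\rho}$ is the scheme of \cite{MDP} and \cite{K}, and it is defined in the same way in any codimension. Replacing $\HH_{\gamma,\rho}$ and $T_{\gamma,\rho}$ by $\HH_{\gamma,\sigma}$ and its tangent space $T_{\gamma,\sigma}$ in the definitions of the introduction, we get numbers $\se_\sigma(X)$ and $\ose_\sigma(X)$.

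Finally, let $C$ be represented by a free complex $(P,d)$. For $S$ artinian, $\Def_C(S)$ is the set of differentials on $P\otimes_kS$ lifting $d$, modulo automorphisms reducing to the identity. A trivial summand splits off in every deformation, so this does not depend on $P$. The functor has tangent space $\zExt^1(C,C)$, obstructions in $\zExt^2(C,C)$, and a hull $\Lambda(C)$ (\cite{Sc}). Let $\Lambda_\rho(C)$ be the largest quotient of $\Lambda(C)$ over which the cokernels of the versal differential are flat. It is a hull for the deformations with flat cohomology. By Lemma~\ref{flat}(iii) its tangent space is
$$\zExt^1(C,C)_\rho:=\ker\Big(\zExt^1(C,C)\to\bigoplus_j\zHom(H^j(C),H^{j+1}(C))\Big).$$

\section{The smoothness of the morphism $\varphi:\HH_{\gamma,\sigma}\to\Def_C$.}

In this section we compare $\HH_{\gamma,\sigma}$ with a scheme of complexes, first globally and then at a point. We begin by recalling why a deformation of the module $I$ is again an ideal.

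\begin{lemma}\label{ideal}
Let $S$ be a noetherian $k$-algebra and $M$ an $S$-flat $R_S$-module with a finite free resolution. If all fibers of $M$ are isomorphic to ideals of height at least 2, then $M$ is isomorphic to a unique ideal of $R_S$ with flat quotient.
\end{lemma}

\begin{proof}
Let $U\subseteq\Spec R_S$ be the open set where $M$ is invertible. Its complement has codimension at least 2 in each fiber, so $\Gamma(U,\sO)=R_S$. The determinant of the resolution gives a homogeneous trivialization of $M|_U$, hence a homogeneous generator $M\to R_S$ of $\Hom(M,R_S)$. On each fiber it is the inclusion of the ideal, up to a nonzero scalar. It therefore has degree zero and is injective with flat cokernel. Any other such embedding differs from it by a unit of $S$.
\end{proof}

In particular the tangent space of $\HH_\gamma$ is $\zExt^1(I,I)\cong\zExt^1(L,L)$.

Let $P=(P^j)_{j\le n+1}$ be free modules of finite rank, almost all zero. The differentials $d$ on $P$ form an affine scheme defined by quadrics. Let $V$ be the subscheme where $H^j(P,d)=0$ for $j\le1$. It is open, since the Buchsbaum--Eisenbud criterion expresses this exactness by lower bounds on the heights of homogeneous ideals of minors. Let $V_\rho\subseteq V$ be the flattening stratum of all $\coker d^j$ on which the $H^j$, $j\ge2$, have the Hilbert functions prescribed by $\rho$ and \eqref{dual}.

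\begin{theorem}\label{global}
Suppose $\HH_{\gamma,\sigma}\ne\emptyset$. For a suitable $P$ there are morphisms of schemes
$$\HH_{\gamma,\sigma}\xleftarrow{\ p\ }W\xrightarrow{\ q\ }V$$
with the following properties.

{\rm (i)} $W$ is an open subscheme of a vector bundle over $V$, and $q$ is the projection.

{\rm (ii)} $p$ is smooth and surjective, and its closed fibers are irreducible.

{\rm (iii)} If $w\in W(k)$ and $p(w)=(X)$, then $(P,q(w))$ represents $C_X$. For every stratum $\HH_{\gamma,\rho}\subseteq\HH_{\gamma,\sigma}$ we have $p^{-1}(\HH_{\gamma,\rho})=q^{-1}(V_\rho)$ as schemes.

Consequently the irreducible components of $\HH_{\gamma,\sigma}$ (resp.\ $\HH_{\gamma,\rho}$) correspond bijectively to those components of $V$ (resp.\ $V_\rho$) which meet the open set $q(W)$.
\end{theorem}

\begin{proof}
For $(X)\in\HH_{\gamma,\sigma}$ put $Z=\ker(L^1\to L^2)$. Splice a finite free resolution $\dots\to P^{-1}\to P^0\to Z$ with $L^1\to\dots\to L^{n+1}$. This gives a free complex $P$ representing $C_X$, with $P^j=L^j$ for $j\ge1$.

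We claim that the modules $L^0$ and $P^j$ can be chosen independently of $X$. By generic flatness and noetherian induction, only finitely many Betti tables occur for $I_X$, and for the $Z$ formed from its minimal resolution. Finitely many resolutions of length at most $l$, of modules with a common Hilbert function, can be given the same terms by adding trivial complexes without exceeding length $l$. We do this first for the ideals, with $l=n+1$; this adds free summands to $Z$. By the exact sequence
\begin{equation}\label{Z}
0\to R\to L^0\to Z\to K^1\to0
\end{equation}
and \eqref{dual}, all the modules $Z$ then have the same Hilbert function. So we can do the same for them, and the claim follows.

By Lemma~\ref{flat}(i), $\coker d^1$ and $\ker d^1$ are flat over $V$ and commute with base change. Hence the pairs $(d,\psi)$ with $d\in V$, $\psi\in\zHom(L^0,P^1)$ and $d^1\psi=0$ form a vector bundle over $V$. Let $W$ be the locus where
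\begin{equation}\label{W}
0\to(P^{n+1})^*\to\dots\to(P^1)^*\xrightarrow{\psi^*}(L^0)^*
\end{equation}
resolves a torsion-free module. This is open: by the Buchsbaum--Eisenbud criterion and the Auslander--Buchsbaum formula, it means that the minors of the expected size of the $j$th map generate an ideal of height at least $j+1$, for all $j\ge1$. This gives (i).

The cokernel of \eqref{W} is flat over $W$. Each fiber is torsion-free with Hilbert function $\gamma$, hence isomorphic to an ideal of height 2. This ideal is saturated because its projective dimension is at most $n+1$. Its speciality is $\sigma$ by \eqref{Z}, since the $P^j$, $j\le0$, determine the Hilbert function of $\ker d^1$. As $\coker d^1$ is flat, Lemma~\ref{ideal} defines $p:W\to\HH_{\gamma,\sigma}$. It is surjective by the choice of the modules. Statement (iii) is now clear, since both preimages are defined by the flatness and the Hilbert functions of the same cokernels.

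The connected group $\Aut(L^0)\times\prod_j\Aut(P^j)$ acts on each closed fiber of $p$. Given two points of a fiber, we can first identify the two resolutions of $I_X$ and then the two resolutions of $Z$. So the action is transitive and the fiber is irreducible.

To prove smoothness, let $T\to S$ be a small extension, let $w_S\in W(S)$, and let $I_T\in\HH_{\gamma,\sigma}(T)$ lift $I_S=p(w_S)$. Since $I_T$ is flat, the resolution \eqref{W} of $I_S$ lifts to one of $I_T$. By the definition of $\HH_{\gamma,\sigma}$ the module $\coker d^1_T$ is flat. Thus $\ker d^1_T$ is a flat lifting of $\ker d_S^1$, and the given resolution of the latter lifts too. Together these form a point of $W(T)$ over $w_S$ and $I_T$. This proves (ii).

The last assertion holds because an open surjection with irreducible fibers induces a bijection on irreducible components.
\end{proof}

\begin{corollary}\label{smooth}
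Let $\widehat\HH$ be the local deformation functor of $\HH_{\gamma,\sigma}$ at $(X)$. There is a smooth morphism $\varphi:\widehat\HH\to\Def_{C_X}$. The preimage of the deformations with flat cohomology is the local functor of $\HH_{\gamma,\rho}$.
\end{corollary}

\begin{proof}
Fix $w\in W(k)$ over $(X)$. Lift $I_S\in\widehat\HH(S)$ to a deformation $w_S$ of $w$, and let $\varphi(I_S)$ be the class of $q(w_S)$. Two resolutions of a flat module which lift the same resolution are isomorphic by a map reducing to the identity. Applying this to $I_S$ and then to $\ker d^1_S$, we see that $\varphi$ is well defined. The composite $\varphi\circ p$ is smooth, being $q$ followed by the passage to isomorphism classes. Since $p$ is surjective on deformations, $\varphi$ is smooth. The last statement is Theorem~\ref{global}(iii).
\end{proof}

\section{The dimension and the local rings of $\HH_{\gamma,\sigma}$ and $\HH_{\gamma,\rho}$.}

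In this section we compute the fiber dimension of $\varphi$. This gives the main theorem, which we then apply to the whole Hilbert scheme and restate in terms of the Rao modules.

\begin{theorem}\label{main}
Let $X\subseteq\PP^{n+2}$ be any codimension 2 subscheme. Put $C=C_X$, $\chi^-(C)=\sum_{i\le0}(-1)^i\,\zext^i(C,C)$ and $\nu=1+\delta_X-\chi^-(C)$. Then
$$\widehat\sO_{\HH_{\gamma,\sigma},(X)}\cong\Lambda(C)[[z_1,\dots,z_\nu]],\qquad
\widehat\sO_{\HH_{\gamma,\rho},(X)}\cong\Lambda_\rho(C)[[z_1,\dots,z_\nu]].$$
In particular
\begin{align*}
\se(X)&=\chi^-(C)-\dim\zExt^1(C,C)_\rho,&\ose(X)&=\chi^-(C)-\dim\Lambda_\rho(C),\\
\se_\sigma(X)&=\chi^-(C)-\zext^1(C,C),&\ose_\sigma(X)&=\chi^-(C)-\dim\Lambda(C).
\end{align*}
\end{theorem}

\begin{proof}
By Corollary~\ref{smooth} the first ring carries a versal deformation of $C$. It is therefore a power series ring over $\Lambda(C)$, compatibly with the deformations, in $\dim T_{\gamma,\sigma}-\zext^1(C,C)$ variables. By the same corollary the second ring is its base change to $\Lambda_\rho(C)$. It remains to count the variables.

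Write $[A,B]^i=\zExt^i(A,B)$, and consider the triangle $U\to L\to C\to U[1]$ with $U=\tau_{\le1}L$. The complex $\RHom(L,U)=L^*\otimes U$ lives in degrees at most 1, so $[L,U]^i=0$ for $i\ge2$. The cohomology of $U$ is $R$ in degree 0 and $K^1$ in degree 1. Hence \eqref{delta} and \eqref{dual} give
\begin{equation}\label{euler}
\sum_i(-1)^i\dim[L,U]^i=\sum_{j,i}(-1)^{j+1}\big(\dim R_{-n_{j,i}}-\dim(K^1)_{-n_{j,i}}\big)=\dim I_0-\delta_X=-\delta_X.
\end{equation}
Next, $[U,C]^i=0$ for $i\le0$ and $[U,C]^1=\zHom(K^1,K^2)$. It follows that $[C,C]^i\cong[L,C]^i$ for $i\le0$, and that
$$0\to[C,C]^1\to[L,C]^1\to\zHom(K^1,K^2)$$
is exact. By Lemma~\ref{flat}(iii), $T_{\gamma,\sigma}$ is the kernel of $[L,L]^1\to\zHom(K^1,K^2)$. In other words it is the preimage of $[C,C]^1$ under the surjection $[L,L]^1\to[L,C]^1$. The long exact sequence of $[L,-]$ thus yields an exact sequence
$$\dots\to[L,U]^0\to[L,L]^0\to[C,C]^0\to[L,U]^1\to T_{\gamma,\sigma}\to[C,C]^1\to0.$$
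Here $[L,L]^i\cong\zExt^i(I,I)$ is $k$ for $i=0$ and zero for $i<0$. Taking alternating sums and using \eqref{euler}, we get $1-\dim T_{\gamma,\sigma}=-\delta_X+\chi^-(C)-\zext^1(C,C)$, as required.
\end{proof}

\begin{corollary}\label{hilb}
Let $n\ge1$ and $\Hilb=\Hilb(\PP^{n+2})$.

{\rm (i)} $\dim_{(X)}\Hilb\ge1+\delta_X-\sum_{i\le2}(-1)^i\,\zext^i(C,C)$.

{\rm (ii)} An irreducible component with general member $X$ has dimension $\nu+\dim\Lambda(C)$. If the component is generically smooth, this equals $1+\delta_X-\sum_{i\le1}(-1)^i\,\zext^i(C,C)$.

{\rm (iii)} If $\zHom(I,M_1)=\zHom(K^1,K^2)=0$, for instance if $M_1=M_n=0$, then $\Hilb\cong\HH_{\gamma,\sigma}$ at $(X)$, and so $\widehat\sO_{\Hilb,(X)}\cong\Lambda(C)[[z_1,\dots,z_\nu]]$.
\end{corollary}

\begin{proof}
Part (i) follows from $\dim\Lambda(C)\ge\zext^1(C,C)-\zext^2(C,C)$. For (ii), a dense open subscheme of the reduced component lies in a single stratum $\HH_{\gamma,\sigma}$. In (iii) the first vanishing gives $\Hilb\cong\HH_\gamma$ at $(X)$ (\cite{K79}, Thm.~3.6 and Rem.~3.7). The second gives $\HH_\gamma\cong\HH_{\gamma,\sigma}$ at $(X)$, by Lemma~\ref{flat}(iii) and induction on small extensions.
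\end{proof}

The next result supplies the fiber discussed in \cite{K}, Rem.~5.5. For pure subschemes its irreducibility is known (\cite{BM}, \cite{N2}).

\begin{corollary}
The set $\HH_{\gamma,C}$ of $(X')\in\HH_{\gamma,\sigma}$ with $C_{X'}\cong C$ is locally closed. With its reduced structure it is smooth and irreducible of dimension $\nu$.
\end{corollary}

\begin{proof}
The differentials representing $C$ form an orbit $O\subseteq V$ of $\prod\Aut(P^j)$. So $q^{-1}(O)$ is locally closed, smooth and irreducible. As a set it is $p^{-1}(\HH_{\gamma,C})$, and the three properties descend along the smooth surjection $p$. The stabilizer of $d\in O$ is the unit group of an algebra, hence smooth. Therefore $T_dO$ is the space of coboundaries, of codimension $\zext^1(C,C)$ in $T_dV$. The tangent space of $\HH_{\gamma,C}$ has the same codimension in $T_{\gamma,\sigma}$.
\end{proof}

\begin{corollary}\label{rao}
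For every codimension 2 subscheme $X$ we have
$$\se(X)=\sum_{1\le i\le j\le n}\ \sum_{a=0}^{j-i+1}(-1)^{a+j-i}\,\zext^a(M_j,M_i)+\epsilon,\qquad
0\le\epsilon\le\sum_{i<j}\zext^{j-i+2}(M_j,M_i).$$
Here $\epsilon$ is the total rank of the differentials leaving the terms $E_r^{a,1-a}$, $a\ge1$, $r\ge2$, of the standard spectral sequence
$$E_2^{a,b}=\bigoplus_j\zExt^a(K^j,K^{j+b})\ \Rightarrow\ \zExt^{a+b}(C,C)\qquad(j,\ j+b\ge2).$$
If $\zExt^{j-i+2}(M_j,M_i)=0$ for all $i\le j$, then $\epsilon=0$ and $\HH_{\gamma,\rho}$ is smooth at $(X)$.
\end{corollary}

\begin{proof}
The space $\zExt^1(C,C)_\rho$ is the kernel of the edge map to $E_2^{0,1}$. So $\se(X)$ is the sum of $(-1)^{a+b}\dim E_\infty^{a,b}$ over the region $a+b\le1$, $b\le0$. No differential enters this region from outside, and those which leave it are the ones counted by $\epsilon$. By Matlis duality $E_2^{a,b}=\bigoplus_{j-i=-b}\zExt^a(M_j,M_i)$. This gives the formula. The bound on $\epsilon$ comes from the targets of these differentials.

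Now assume the vanishing. Let $T\to S$ be a small extension and $P_S$ a deformation of $C$ with flat cohomology modules $K^i_S$. We lift it, with flat cohomology, by induction on the number of these modules. Let $K_S^j$ be the top one and $Q_S$ a finite free resolution of it. Up to trivial summands, $P_S$ is the cone of a map $u_S:Q_S[-j-1]\to P'_S$, where $P'_S$ is a free complex with cohomology $K_S^i$, $i<j$. The complex $P'_S$ lifts by induction, and $Q_S$ lifts because $\zExt^2(K^j,K^j)=0$. The obstruction to lifting $u_S$ lies in $\zExt^{j+2}(K^j,P_S'\otimes k)$. This group vanishes, since $\zExt^{j-i+2}(K^j,K^i)=0$ for $2\le i<j$. The cone of a lifting of $u_S$ has flat cohomology, so $\Lambda_\rho(C)$ is regular.
\end{proof}

\begin{example}
For $n=1$ we get $\se(X)={}_0\mathrm{hom}(M_1,M_1)-\zext^1(M_1,M_1)$, now also for curves with embedded or isolated points. For $n=2$ the smoothness criterion is the $\Ext$ criterion of \cite{K}, Cor.~5.4. The Calabi--Yau 3-fold of degree 17 in \cite{K}, Ex.~9.13, has a single Rao module, of dimensions 4 and 2 in consecutive degrees. Corollary~\ref{rao} gives $\se(X)=\ose(X)=4^2+2^2-6\cdot4\cdot2=-28$, the value obtained there from the dimension of the Hilbert scheme.
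\end{example}

\section{Linkage of codimension 2 subschemes.}

In this section we read off the behaviour of the invariants under linkage. The following duality is due to Schenzel \cite{Sz}; we include a proof of the graded form.

\begin{lemma}\label{link}
If the pure codimension 2 subschemes $X$ and $X'$ are linked by a CI $Y$ of type $(f,g)$, then $C_{X'}\cong\RHom_R(C_X,R)(f+g)$.
\end{lemma}

\begin{proof}
Let $A$, $A'$, $B$ be the coordinate rings of $X$, $X'$, $Y$. Put $s=f+g$, $N=I_X/I_Y$ and $N'=I_{X'}/I_Y$. We use the duality $(-)^\dagger=\RHom_B(-,B)=\RHom_R(-,R)(-s)[2]$. The map $A^\dagger\to B$ identifies $H^0(A^\dagger)$ with $N'$. So the inclusion of $N'$ factors as $N'\to A^\dagger\to B$, and the first map has cone $\tau_{\ge1}A^\dagger=C_X(-s)[1]$.

Dualizing gives $B\to A\to N'^\dagger$. By the octahedral axiom we get a triangle $N\to A'^\dagger\to(\tau_{\ge1}A^\dagger)^\dagger\to N[1]$ whose first map commutes with the maps to $B$. That map therefore identifies $N$ with $H^0(A'^\dagger)$. Hence $(\tau_{\ge1}A^\dagger)^\dagger\cong\tau_{\ge1}A'^\dagger=C_{X'}(-s)[1]$, which is the assertion.
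\end{proof}

\begin{theorem}\label{liaison}
Let $X$ be a pure codimension 2 subscheme of $\PP^{n+2}$.

{\rm (i)} The ring $\Lambda(C_X)$ and the numbers $\se_\sigma(X)$, $\ose_\sigma(X)$ are liaison invariants.

{\rm (ii)} The ring $\Lambda_\rho(C_X)$ and the numbers $\se(X)$, $\ose(X)$ are biliaison invariants.

{\rm (iii)} If $X$ is lCM, then the invariants of {\rm (ii)} are liaison invariants.
\end{theorem}

\begin{proof}
Dualizing or twisting a free complex changes neither its deformation functor nor the numbers $\zext^i(C,C)$. Two links change $C_X$ only by a twist. So (i) and (ii) follow from Lemma~\ref{link} and Theorem~\ref{main}.

In (iii) the cohomology of $C_X$ has finite length. Let $P_S$ be a deformation with flat cohomology $K^j_S$. The dual of a resolution of $K_S^j$ reduces to a complex with cohomology only in degree $n+3$. So, by Lemma~\ref{flat}(i), $\Ext^i_{R_S}(K^j_S,R_S)$ is flat, and zero for $i\ne n+3$. Hence $H^{n+3-j}(P_S^*)\cong\Ext^{n+3}_{R_S}(K_S^j,R_S)$ is flat. The same argument applies to $P_S^*$. Thus duality identifies the deformations with flat cohomology on the two sides.
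\end{proof}

To construct examples we realize a given module as a Rao complex.

\begin{lemma}\label{realize}
Let $K\ne0$ be a finitely generated module of codimension at least 4, with minimal resolution $\dots\to G_1\to G_0\to K$. For $a\gg0$ there is a pure codimension 2 subscheme $X$ with a resolution
$$0\to G_0^*\to G_1^*\oplus R(-a)^{r-1}\to G_2^*\to I_X(h)\to0$$
for some $r$ and $h$, such that $C_X\cong K(h)[-2]$ and $\zHom(K^1,K^2)=0$.
\end{lemma}

\begin{proof}
We have $\Ext^i(K,R)=0$ for $i\le3$. So $N=\coker(G_1^*\to G_2^*)$ is a second syzygy, resolved by $0\to G_0^*\to G_1^*\to G_2^*$. Thus $\Ext^1(N,R)=0$ and $\Ext^2(N,R)=K$. Being reflexive and not free, $N$ has rank $r>1$. The graded Bourbaki theorem (\cite{HKS}, Thm.~2.1) gives, for $a\gg0$, an exact sequence $0\to R(-a)^{r-1}\to N\to I(h)\to0$ with $I$ of height at least 2. This yields the resolution and the Rao complex.

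An associated prime of $R/I$ of height greater than 2 would have height 3 and lie in the support of $K$, which is impossible. Finally $\Ext^1(I(h),R)$ is generated in degree $-a$, where $K$ vanishes.
\end{proof}

\begin{example}
The lCM hypothesis in Theorem~\ref{liaison}(iii) cannot be dropped. Let $R=k[X_0,\dots,X_4]$, $E=R/(X_1,\dots,X_4)$ and $K=k\oplus E(-1)$. Let $X\subseteq\PP^4$ be given by Lemma~\ref{realize}, and let $X'$ be linked to $X$. Since $C_X$ has one cohomology module, $\se(X)=\se_\sigma(X)$.

The extension $0\to E(-1)\xrightarrow{X_0}E\to k\to0$ defines a class in $\zExt^1(K,K)\cong\zExt^1(C_{X'},C_{X'})$. It acts on the cohomology of $C_{X'}$ by the connecting map $\Ext^4(E(-1),R)\to\Ext^5(k,R)$, which is onto because $\Ext^5(E,R)=0$. So this class is not in $\zExt^1(C_{X'},C_{X'})_\rho$, and
$$\se(X')>\se_\sigma(X')=\se_\sigma(X)=\se(X).$$
\end{example}

\section{Even liaison in codimension at least 3.}

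In this section we show that codimension 2 is the limit of the theory.

\begin{theorem}\label{fail}
Let $\mathcal L$ be an even CI-liaison class of pure subschemes of codimension $c\ge3$ in $\PP^{n+c}$, $n\ge0$. There are pairs $X,\tilde X\in\mathcal L$ with the same graded Betti numbers and the same numbers $h^i(\sI(v))$ for all $i$ and $v$, for which
$$|\dim_{(X)}\HH_{\gamma,\rho}-\dim_{(\tilde X)}\HH_{\gamma,\rho}|$$
is arbitrarily large. The dimensions of the tangent spaces differ by the same amount. If $n\ge1$ and $\mathcal L$ contains a linear subspace, then $X$ and $\tilde X$ may be taken to be general members of two generically smooth components of $\Hilb(\PP^{n+c})$.
\end{theorem}

We construct the pairs by basic double links, and we allow ideals which are not saturated. Let $I\subset R$ have height $c\ge2$ and put $A=R/I$. Let $\sH_I$ be the functor of flat graded deformations $A_S=R_S/I_S$, $S$ artinian, for which all $\Ext^j_{R_S}(A_S,R_S)$ are flat. It suffices to require this for $j>c$. Indeed, in the dual of a resolution of $A_S$, the cokernels of $d^j$, $j\ge c$, are then flat by the descending induction in the proof of Lemma~\ref{flat}, and those with $j<c$ are flat by part (i) of that lemma.

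The functor $\sH_I$ is pro-represented by the completed local ring $\sO_I$ of a flattening stratum in the graded Hilbert scheme. For $I=I_X$ this ring is $\widehat\sO_{\HH_{\gamma,\rho},(X)}$. Below, $D(I)$ may be read throughout as the dimension of $\sO_I$, or throughout as its embedding dimension.

Let $J\subseteq I$ be generated by a regular sequence of degrees $d_1,\dots,d_{c-1}$, and let $\ell$ be a linear form which is regular on $B=R/J$. The \emph{basic double link} is $I'=J+\ell I$. If $I$ is unmixed, so is $I'$, and the two are linked in two steps (\cite{M}). Put $A'=R/I'$, $N=I/J$ and $N'=I'/J\cong N(-1)$. The next lemma is a variant of the comparison of flag schemes in \cite{K89} and \cite{K}, Thm.~7.1.

\begin{lemma}\label{bdl}
We have $\Ext^j(A',R)\cong\Ext^j(A,R)(1)$ for $j>c$. The ring $\sO_{I'}$ is regular if and only if $\sO_I$ is, and
$$D(I')-D(I)=\sum_i(\dim A'_{d_i}-\dim A_{d_i})+{}_1\mathrm{hom}(N,B)-{}_0\mathrm{hom}(N,B).$$
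\end{lemma}

\begin{proof}
Let $I_S\in\sH_I(S)$, and let $f_S$ be a lifting of the generators of $J$ to $I_S$. Then $B_S=R_S/(f_S)$ and $N_S=I_S/(f_S)$ are flat. Applying $\Hom_{B_S}(-,B_S)$ to $0\to N_S\to B_S\to A_S\to0$, we get
\begin{equation}\label{homNB}
0\to B_S\to\Hom(N_S,B_S)\to\Ext^c_{R_S}(A_S,R_S)(-\textstyle\sum d_i)\to0.
\end{equation}
So $\Hom(N_S,B_S)$ is in each degree free, of the same rank as $\Hom(N,B)$. By left exactness and a count of lengths, homomorphisms lift along small extensions. Hence this module commutes with base change.

Let $\sF(S)$ be the set of triples $(I_S,f_S,\phi_S)$, where $\phi_S:N_S(-1)\to B_S$ lifts multiplication by $\ell$. By the above, $\sF$ is pro-represented by a power series ring over $\sO_I$ in $\sum\dim I_{d_i}+{}_1\mathrm{hom}(N,B)$ variables. Define $\sF'$ likewise from $I'$ and $\ell^{-1}:N'(1)\to B$. It is pro-represented by a power series ring over $\sO_{I'}$ in $\sum\dim I'_{d_i}+{}_0\mathrm{hom}(N,B)$ variables. It now suffices to show $\sF\cong\sF'$.

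The reduction of $\phi_S$ is injective, so $\phi_S$ is injective and its cokernel is a flat deformation $A'_S=R_S/I'_S$ of $A'$. Since $B_S$ has projective dimension $c-1$, for $j>c$ we have
$$\Ext^j_{R_S}(A'_S,R_S)\cong\Ext^{j-1}_{R_S}(N_S,R_S)(1)\cong\Ext^j_{R_S}(A_S,R_S)(1).$$
Thus $(I'_S,f_S,\phi_S^{-1})\in\sF'(S)$. The same construction in the other direction is the inverse.
\end{proof}

We also need the Betti numbers of $A'$. Put $\beta_A=\sum\dim\Tor_i^R(A,k)_v\,y^it^v$, and let $\theta:\Tor^R(B,k)\to\Tor^R(A,k)$ be the natural map. In the exact sequence
$$0\to J(-1)\xrightarrow{(\ell,-1)}J\oplus I(-1)\to I'\to0$$
multiplication by $\ell$ induces zero on $\Tor$. Hence $\Tor^R(B,k)\to\Tor^R(A',k)$ is injective. Moreover, if $\beta_\theta$ is the bigraded series of the image of $\theta$, then
\begin{equation}\label{betti}
\beta_{A'}=\beta_B+t(\beta_A-\beta_\theta)+yt(\beta_B-\beta_\theta).
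\end{equation}
We write $H_M$ for a Hilbert series. A resolution has \emph{no ghost terms} if no summand $R(-v)$ occurs in two consecutive terms. The Betti numbers are then locally constant in flat graded families, because a lifted resolution has no entries of degree zero.

\begin{proposition}\label{pair}
Let $I$ have height $c\ge3$, let $g$ be a regular sequence of length $c-3$ in $I$, and put $R_1=R/(g)$. Suppose that $\Tor^R(R_1,k)\to\Tor^R(R/I,k)$ is injective. Put $\Gamma=\sum\Gamma_vt^v=(1-t)H_{R_1}$. For $\lambda\gg0$ there are ideals $I_0$ and $\tilde I_0$, each obtained from $I$ by three basic double links, such that $R/I_0$ and $R/\tilde I_0$ have the same graded Betti numbers and the same Hilbert series of every $\Ext^j(-,R)$, while
\begin{equation}\label{Delta}
D(I_0)-D(\tilde I_0)=\Gamma_{5\lambda+1}-3\Gamma_{3\lambda+1}+3\Gamma_{\lambda+1}-\Gamma_\lambda.
\end{equation}
If $I$ and $(g)$ are generated by linear forms, the minimal resolutions have no ghost terms.
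\end{proposition}

\begin{proof}
We pair the numbers $3\lambda,4\lambda,\dots,8\lambda$ in two ways with the same sums:
$$\begin{array}{c|ccc}
&(a_2,b_2)&(a_1,b_1)&(a_0,b_0)\\ \hline
I_0&(3\lambda,6\lambda)&(4\lambda,7\lambda)&(5\lambda,8\lambda)\\
\tilde I_0&(4\lambda,5\lambda)&(3\lambda,8\lambda)&(6\lambda,7\lambda)
\end{array}$$
Put $s_i=a_i+b_i-i$ and $\pi_i=t^{a_i}+t^{b_i}$. Each $s_i$, and the sum $\sum\pi_i$, is the same for both rows. For either row we start with $I_3=I$ and define, for $i=2,1,0$,
$$J_i=(g,f_i,f_i'),\qquad I_i=J_i+\ell_iI_{i+1},\qquad A_i=R/I_i,\qquad B_i=R/J_i.$$
Here $f_i,f_i'\in\mfm I_{i+1}$ have degrees $a_i-i$ and $b_i-i$, the form $\ell_i$ is linear, and $g,f_i,f'_i,\ell_i$ is a regular sequence.

\emph{Existence of the forms.} The ideal $I_{i+1}$ contains
$$\mathfrak b=(g)+\ell_{i+1}\cdots\ell_2I\qquad\text{and}\qquad\mathfrak b'=\mathfrak b+(\ell_{i+1}\cdots\ell_{j-1}f_j:i<j\le2).$$
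For $\lambda\gg0$ these are generated in degrees less than $a_i-i$ and $b_i-i$ respectively. A prime containing $\mathfrak b$ contains $I$ or some $(g,\ell_j)$ with $j>i$. In the second case, if it contains $\mathfrak b'$ and $j$ is the least such index, it also contains $f_j$. So $\mathfrak b$ and $\mathfrak b'$ have heights at least $c-2$ and $c-1$. Prime avoidance now gives $f_i\in\mfm\mathfrak b$, then $f'_i\in\mfm\mathfrak b'$, and then $\ell_i$.

\emph{Betti numbers.} The map $\theta:\Tor(B_i,k)\to\Tor(A_{i+1},k)$ is a homomorphism of algebras. Its source is the exterior algebra on the classes of $g,f_i,f_i'$. It kills the last two classes, since $f_i,f'_i\in\mfm I_{i+1}$. It is injective on $\Tor(R_1,k)$, by hypothesis for $i=2$ and by the observation preceding \eqref{betti} for $i<2$. So $\beta_\theta=\beta_{R_1}$, and three applications of \eqref{betti} give
$$\beta_{A_0}=\beta_{R_1}+t^3(\beta_{A_3}-\beta_{R_1})+(1+yt)\beta_{R_1}\sum_i(y\pi_i+y^2t^{s_i}).$$
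This is the same for both rows. In the linear case, every monomial $y^jt^v$ occurring here has $v-j$ among
$$0,\ \ 3,\ \ 3\lambda-1,\ 4\lambda-1,\dots,8\lambda-1,\ \ 9\lambda-4,\ \ 11\lambda-3,\ \ 13\lambda-2.$$
No two of these are consecutive for $\lambda\ge5$, so there are no ghost terms.

\emph{Hilbert series.} A bar denotes the substitution $t\mapsto t^{-1}$ in a Laurent polynomial. Let $e$ be the sum of the degrees of $g$, and put
$$u_i=t^i-\pi_i+t^{s_i},\qquad h_i=t^iH_{A_i},\qquad w_i=t^{e-i}H_{\Ext^c(A_i,R)}.$$
Then $(1-t)H_{B_i}=t^{-i}\Gamma u_i$ and $t^{-i-s_i}u_i=\bar u_i$. At step $i$, by \eqref{homNB}, the series of $\Hom(N,B_i)$ is $H_{B_i}+t^{s_i+1}w_{i+1}$, and that of $\Hom(N',B_i)$ is $H_{B_i}+t^{s_i}w_i$. From $N'\cong N(-1)$ we get
\begin{equation}\label{rec}
h_i=h_{i+1}+\Gamma u_i,\qquad w_i=w_{i+1}+t^{-1}\Gamma\bar u_i.
\end{equation}
So $h_0$ and $w_0$ are the same for both rows. The modules $\Ext^j(A_0,R)$, $j>c$, agree by Lemma~\ref{bdl}.

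\emph{Dimensions.} Let $\langle F\rangle$ be the constant term of a Laurent series $F$. Write $\equiv$ for equality up to a number which is the same for both rows. We add the formulas of Lemma~\ref{bdl} for the three steps. The terms belonging to the degrees of $g$ telescope to a number determined by $h_0$ and $h_3$. The terms $\langle(t^{-1}-1)H_{B_i}\rangle$ depend only on $g$. This leaves
$$D(I_0)\equiv\sum_i\big\langle\bar\pi_i(h_i-t^{-1}h_{i+1})\big\rangle+\sum_i\big\langle(1-t)t^{s_i}w_{i+1}\big\rangle.$$
By \eqref{rec},
$$h_i-t^{-1}h_{i+1}=(1-t^{-1})h_3+\Gamma\Big(\sum_{j\ge i}u_j-t^{-1}\sum_{j>i}u_j\Big).$$
In the last bracket the terms $t^j$ of the $u_j$ add up to $t^2$, for every $i$. So these terms, like the one with $h_3$, contribute a number depending only on $\sum\pi_i$. For $\lambda\ge4$ each $t^{s_j-1}\bar\pi_i$ involves only positive powers of $t$. Hence the terms $t^{s_j}$ contribute nothing, and by \eqref{rec} the sum involving the $w_{i+1}$ is the same for both rows. Therefore
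$$D(I_0)\equiv\Big\langle\Gamma\Big(-\sum_{i\le j}\bar\pi_i\pi_j+t^{-1}\sum_{i<j}\bar\pi_i\pi_j\Big)\Big\rangle\equiv\big\langle\Gamma(Q+t^{-1}\bar Q)\big\rangle,\qquad Q=\sum_{i<j}\pi_i\bar\pi_j,$$
where in the second step we added $\langle\Gamma\sum_{i,j}\bar\pi_i\pi_j\rangle$. With $z=t^\lambda$ the two rows give
\begin{align*}
Q&=z^5+2z^4+2z^2+4z+z^{-1}+2z^{-2},\\
\tilde Q&=2z^4+3z^3+2z^2+z+2z^{-1}+2z^{-2}.
\end{align*}
So $Q-\tilde Q=z^5-3z^3+3z-z^{-1}$, and \eqref{Delta} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}]
Take a member of $\mathcal L$ and perform one basic double link, with $J$ generated in large degrees. Let $I$ be the result, and let $g$ consist of $c-3$ of the generators of $J$. The hypothesis of Proposition~\ref{pair} holds by the observation preceding \eqref{betti}. The ideals $I_0$ and $\tilde I_0$ define $X,\tilde X\in\mathcal L$ with the same Betti numbers and, by local duality, the same cohomology. We must show that \eqref{Delta} is unbounded.

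Let $\mu$ be the product and $e$ the sum of the degrees of $g$. For $v\gg0$, $\Gamma_v$ is a polynomial with leading term $\mu v^{n+2}/(n+2)!$. If $n\ge1$, then \eqref{Delta} is for $\lambda\gg0$ a polynomial in $\lambda$ with leading coefficient
$$\mu(5^{n+2}-3^{n+3}+2)/(n+2)!>0.$$
If $n=0$, then $\Gamma_v=\frac\mu2v(v+c-e)+\text{const}$ for $v\gg0$, and \eqref{Delta} equals $\frac\mu2(1-2\lambda)(c+1-e)$. This is unbounded too, because $e=0$ if $c=3$ and $e$ is large if $c>3$.

For the last statement take instead $I$ and $(g)$ generated by linear forms. Then $\sO_I$ is regular, and so are $\sO_{I_0}$ and $\sO_{\tilde I_0}$ by Lemma~\ref{bdl}. The schemes $X$ and $\tilde X$ are ACM of positive dimension. So the Hilbert scheme agrees with $\HH_{\gamma,\rho}$ near these points and is smooth there. Nearby subschemes have the same Betti numbers, since there are no ghost terms. They also lie in $\mathcal L$, because a chain of links of ACM subschemes of positive dimension extends to a neighbourhood in any flat family (\cite{PS}, \cite{K89}).
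\end{proof}

Finally we return to codimension 2 and show that the Rao complex cannot be eliminated from Corollary~\ref{hilb}(ii). The argument needs $n\ge2$; we do not settle the corresponding question for space curves.

\begin{corollary}\label{needed}
Let $n\ge2$. There are pairs of generically smooth components of $\Hilb(\PP^{n+2})$ whose dimensions are arbitrarily far apart, although their general members are equidimensional lCM subschemes of codimension 2 with the same graded Betti numbers and the same cohomology.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{pair} with $I=\mfm$, $c=n+3$ and $g$ linear. Then $\Gamma_v=v+1$, so \eqref{Delta} equals $1-2\lambda$. The modules $K=R/I_0$ and $\tilde K=R/\tilde I_0$ have finite length. A deformation of a cyclic module is determined by its annihilator. Hence $\Lambda(K)=\sO_{I_0}$ and $\Lambda(\tilde K)=\sO_{\tilde I_0}$, and these rings are regular by Lemma~\ref{bdl}. Also $\chi^-(K)=\chi^-(\tilde K)=1$.

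Lemma~\ref{realize}, with the same $a\gg0$ for both modules, gives equidimensional lCM subschemes $X$ and $\tilde X$. They have the same Betti numbers, without ghost terms, and the same deficiency. So they have the same cohomology, and $\delta_X=\delta_{\tilde X}$. Their only nonzero Rao module is $M_n$, so $M_1=0$. By Corollary~\ref{hilb}(iii) the Hilbert scheme is smooth at the two points, of dimensions $\delta_X+D(I_0)$ and $\delta_X+D(\tilde I_0)$. These differ by $2\lambda-1$. Near both points it agrees with $\HH_{\gamma,\sigma}$, and hence with $\HH_{\gamma,\rho}$ since $L^j=0$ for $j\ge3$. So the general members of the two components have the Betti numbers and the cohomology of $X$.
\end{proof}

\end{document}
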